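\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{{\sf S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\sd}{{\sf d}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Aopt}{A^{\rm opt}}
\newcommand{\Bopt}{B^{\rm opt}}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\dist}{dist}

\title[Generic quadratic stability of Sobolev inequalities]{Generic quadratic stability of optimal Sobolev inequalities on closed Riemannian manifolds}
\author{Claude}
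\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, on any closed manifold of dimension $d\ge3$, the optimal Sobolev inequalities of the AB-program are stable with the sharp quadratic exponent for an open and dense set of metrics. This answers a question of Nobili and Parise. We also remove from their stability theorems the strict bounds on the optimal constants and the locality assumption. To do so we measure the distance from extremal functions and from concentrating bubbles, and we show that the bubbles cannot be omitted. For $d\ge4$ and generic metrics, the deficit is determined up to multiplicative constants.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge3$ and $2^*:=2d/(d-2)$. Denote by $\Sd$ the best constant in the Euclidean inequality $\|u\|_{L^{2^*}}\le\Sd\|\nabla u\|_{L^2}$, found in \cite{Aub76a,Tal76}. On the round sphere this inequality takes the form
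\[
\|u\|_{L^{2^*}}^2\le\Sd^2\|\nabla u\|_{L^2}^2+{\rm Vol}(\mathbb S^d)^{-2/d}\|u\|_{L^2}^2 .
\]
By a theorem of Bianchi and Egnell \cite{BE91}, the difference of the two sides controls the \emph{square} of the $W^{1,2}$-distance from the extremal functions. We ask to what extent this remains true on other manifolds.

Throughout, $M$ is a closed connected smooth $d$-manifold and $\Met(M)$ is the space of smooth metrics with the $C^\infty$ topology. Given $g\in\Met(M)$, we write $V_g$ for the volume, $R_g$ for the scalar curvature, $\|\cdot\|_s$ for the $L^s$ norm and $\|\cdot\|$ for the $W^{1,2}$ norm. The AB-program (see \cite{Heb99}) singles out two optimal inequalities. For $q\in(2,2^*]$, let $\Aopt_q(g)$ and $\Bopt(g)$ be the least constants for which the deficits
\begin{align*}
\D_A(u)&:=\Aopt_q(g)\|\nabla u\|_2^2+V_g^{2/q-1}\|u\|_2^2-\|u\|_q^2,\\
\D_B(u)&:=\Sd^2\|\nabla u\|_2^2+\Bopt(g)\|u\|_2^2-\|u\|_{2^*}^2
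\end{align*}
are nonnegative on $W^{1,2}(M)$. The finiteness of $\Bopt$ is a theorem of Hebey and Vaugon \cite{HV96}. One always has $\Aopt_{2^*}\ge\Sd^2$, and
\begin{equation}\label{eq:scal}
\Bopt(g)\ge c_d\Sd^2\max_MR_g\quad\text{if }d\ge4,\qquad c_d:=\frac{d-2}{4(d-1)}.
\end{equation}
Let $\M_A$ and $\M_B$ be the zero sets of the two deficits, with the zero function included. For $u\ne0$ and $X\subset W^{1,2}(M)$, put $\sd(u,X):=\inf_{v\in X}\|u-v\|/\|u\|$. Finally, set
\[
\mathcal O_q:=\Met(M)\quad\text{if }q<2^*,\qquad \mathcal O_{2^*}:=\{g:\Aopt_{2^*}(g)>\Sd^2\}.
\]
The main theorem of Nobili and Parise \cite[Theorem 1.1]{NP25} states that for each $g\in\mathcal O_q$ there are $c>0$ and $\gamma\ge0$ such that
\begin{equation}\label{eq:NP}
\D_A(u)\ge c\,\|u\|_q^2\,\sd(u,\M_A)^{2+\gamma}\qquad\text{for all }u\neq0.
\end{equation}
They prove the analogue for $\D_B$ when $d\ge4$, \eqref{eq:scal} is strict, and $u$ is assumed to be close to the extremals \cite[Theorem 1.2]{NP25}. The exponent $\gamma$ comes from the \L ojasiewicz inequality and is not determined by the proof. It can be positive \cite{Fra22}, \cite[Corollary 1.4]{NP25}. Whether $\gamma=0$ for generic metrics is raised in \cite{NP25} and left open.

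\smallskip
\noindent\textbf{Statement of the main results}.
Our first theorem settles this question. The symbol $\asymp$ denotes two-sided bounds with constants independent of $u$.

\begin{theorem}\label{thm:A}
Let $d\ge3$ and $q\in(2,2^*]$. The set $\mathcal O_q$ is open, and it contains an open and dense subset of metrics for which the following holds. There is a positive nonconstant function $v$ such that $\M_A=\R1\cup\R v$, and
\[
\D_A(u)\asymp\|u\|^2\,\sd(u,\M_A)^2\qquad\text{for all }u\in W^{1,2}(M)\setminus\{0\}.
\]
\end{theorem}

Since $\|u\|_q\le C\|u\|$, this gives \eqref{eq:NP} with $\gamma=0$. The upper bound shows that the exponent is optimal.

If $g\notin\mathcal O_{2^*}$, then $\Bopt=V_g^{-2/d}$ and $\D_A=\D_B$ for $q=2^*$. Thus both the case excluded from \eqref{eq:NP} and the global version of \cite[Theorem 1.2]{NP25} concern $\D_B$. For this deficit, concentration costs no energy in the limit. Let $\Theta(y):=c\,(1+|y|^2)^{-(d-2)/2}$ be normalized in $L^{2^*}(\R^d)$, and let $\Theta_\lambda:=\lambda^{-(d-2)/2}\Theta(\cdot/\lambda)$. Fix a smooth $\chi\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With $\rho$ a quarter of the injectivity radius and $r:=\dist_g(x,\cdot)$, define
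\[
U_{x,\lambda}:=\chi(r/\rho)\,\Theta_\lambda(r),\qquad
\omega(\lambda):=\begin{cases}\lambda^{d-2}&d\le5,\\ \lambda^4|\log\lambda|&d=6,\\ \lambda^4&d\ge7.\end{cases}
\]
The next result makes no assumption on the metric or on $u$.

\begin{theorem}\label{thm:B}
Let $d\ge3$ and $g\in\Met(M)$. There are $\lambda_0,c,C>0$, $\gamma\ge0$ and a $C^1$ map $M\times(0,\lambda_0]\ni(x,\lambda)\mapsto\phi_{x,\lambda}\in W^{1,2}(M)$ with $\|\phi_{x,\lambda}\|^2\le C\omega(\lambda)$ and the following property. If
\[
\Sigma:=\{a(U_{x,\lambda}+\phi_{x,\lambda}):a\in\R,\ x\in M,\ 0<\lambda\le\lambda_0\},
\]
then
\[
\D_B(u)\ge c\,\|u\|^2\min\{\sd(u,\M_B)^{2+\gamma},\ \sd(u,\Sigma)^2\}\qquad\text{for all }u\ne0.
\]
For $g$ in an open and dense subset of $\Met(M)$, this holds with $\gamma=0$.
\end{theorem}

Together with \eqref{eq:NP}, the two theorems cover all metrics and all exponents.

\begin{corollary}\label{cor}
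Let $d\ge3$ and $q\in(2,2^*]$. Put $X:=\M_A$ if $g\in\mathcal O_q$ and $X:=\M_A\cup\Sigma$ otherwise. For every metric there are $c>0$ and $\gamma\ge0$ such that $\D_A(u)\ge c\|u\|^2\sd(u,X)^{2+\gamma}$ for all $u\ne0$. One can take $\gamma=0$ on an open and dense subset of $\Met(M)$.
\end{corollary}

For $d\ge4$ we can usually dispense with the correction $\phi_{x,\lambda}$ and control the scale and position of the bubble as well. Let $\ell(\lambda):=\lambda^2|\log\lambda|$ if $d=4$ and $\ell(\lambda):=\lambda^2$ if $d\ge5$. Set
\begin{align*}
\ee(x,\lambda)&:=\big(\Bopt(g)-c_d\Sd^2R_g(x)\big)\ell(\lambda)+\omega(\lambda),\\
\sd_\infty(u)^2&:=\inf\Big\{\frac{\|u-aU_{x,\lambda}\|^2}{\|u\|^2}+\ee(x,\lambda):a\in\R,\ x\in M,\ 0<\lambda\le\tfrac12\Big\}.
\end{align*}

\begin{theorem}\label{thm:C}
Let $d\ge4$.
\begin{itemize}
\item[{\rm i)}] If \eqref{eq:scal} is strict, there are $c>0$ and $\gamma\ge0$ such that
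\[
\D_B(u)\ge c\,\|u\|^2\min\{\sd(u,\M_B)^{2+\gamma},\ \sd_\infty(u)^2\}\qquad\text{for all }u\ne0.
\]
\item[{\rm ii)}] For $g$ in an open and dense subset of $\Met(M)$,
\[
\D_B(u)\asymp\|u\|^2\min\{\sd(u,\M_B)^2,\ \sd_\infty(u)^2\}\qquad\text{for all }u\ne0.
\]
For these metrics, $\M_B$ is a single line if \eqref{eq:scal} is strict, and $\M_B=\{0\}$ otherwise.
\end{itemize}
\end{theorem}

In the setting of i) we have $\sd_\infty(u)\ge c\|u\|_2/\|u\|$, so the local estimate of \cite[Theorem 1.2]{NP25} is a special case. We do not obtain an explicit form of Theorem \ref{thm:B} for $d=3$, nor for nongeneric metrics with equality in \eqref{eq:scal}. None of our constants is explicit.

Our last result shows that the bubbles cannot be dropped from Corollary \ref{cor}, even generically.

\begin{proposition}\label{prop:open}
Let $d\ge4$ and $q=2^*$. Every $M$ carries a nonempty open set of metrics for which $\Aopt_{2^*}=\Sd^2$ and \eqref{eq:NP} fails for every $\gamma$.
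\end{proposition}

\smallskip
\noindent\textbf{Comparison with related works}.
The use of the Lyapunov--Schmidt reduction \cite{Sim83} and the \L ojasiewicz inequality for stability on manifolds is due to Chodosh, Engelstein and Spolaor \cite{CES23}. It was adapted to the Yamabe functional in \cite{ENS22} and to the present setting in \cite{NP25}. Section \ref{sec:local} repeats that argument. For the Yamabe functional, generic quadratic stability is proved in \cite{ENS22}, using work of Schoen and Anderson \cite{And05}; see \cite{AKRW26} for recent developments. Generic nondegeneracy for subcritical equations on manifolds was obtained by transversality in \cite{MP09}.

Nobili and Parise point out why these methods do not apply directly here. The coefficients $\Aopt_q(g)$ and $\Bopt(g)$ are not known to depend smoothly on $g$, and constant extremals persist under perturbation. We avoid transversality altogether. The optimal constant is the value of a variational problem, and we touch its graph with a paraboloid, in the spirit of the Borwein--Preiss principle \cite{BP87}. At the contact metric, the deficit controls the trace-free part of $\rd u\otimes\rd u$, and this forces both uniqueness and nondegeneracy. Deducing generic uniqueness from differentiability of a value function is a classical idea, see for instance \cite{Man96}. Niu \cite{Niu26} combines it with trace-free perturbations of the metric for isoperimetric regions. Constant extremals are treated separately, through a cubic obstruction.

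The decomposition near a bubble goes back to \cite{BC88,Rey90,BE91}, and the energy expansion to Aubin \cite{Aub76b}. Estimates near bubbles in terms of the Euler--Lagrange residual are given in \cite{CK24} for the Yamabe equation on manifolds, and in \cite{CKW25,JXZ26} on Euclidean domains. The existence of extremals when \eqref{eq:scal} is strict is due to Djadli and Druet \cite{DD01}.

\section{Properties of Sobolev inequalities}

\subsection{Optimal constants and extremal functions}
We write $p:=2^*$ and fix $q\in(2,p]$, with $q=p$ whenever $\D_B$ is concerned. A \emph{datum} is a triple $(g,A,B)$ with $A,B>0$. To it we associate
\[
E(u):=A\|\nabla u\|_2^2+B\|u\|_2^2,\qquad \D(u):=E(u)-\|u\|_q^2,\qquad \M:=\{\D=0\}.
\]
The datum is \emph{valid} if $\D\ge0$. A limit of valid data is valid, and if $q=p$ validity implies $A\ge\Sd^2$. By elliptic regularity and the maximum principle, every element of $\M\setminus\{0\}$ is then a multiple of a \emph{normalized extremal}. By this we mean a smooth $v>0$ with $\|v\|_q=1$ and $\D(v)=0$. It solves
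\begin{equation}\label{eq:EL}
-A\Delta v=f(v),\qquad f(s):=s^{q-1}-Bs .
\end{equation}
Note that $f''>0$ on $(0,\infty)$.

The functions $\Aopt_q$ and $\Bopt$ are positive. They are lower semicontinuous on $\Met(M)$, being suprema of continuous functions. In particular, $\mathcal O_q$ is open, and so is the set $\mathcal S$ of metrics for which \eqref{eq:scal} is strict.

Both functions are also locally bounded. For $\Aopt_q$, this follows from the Sobolev--Poincar\'e inequality and the bound $\|u\|_q^2\le V_g^{2/q}\bar u^2+(q-1)\|u-\bar u\|_q^2$, where $\bar u$ is the mean of $u$; see \cite[Section 6.2]{BGL14}. For $\Bopt$, the theorem of \cite{HV95} gives an upper bound depending only on $d$, on bounds for $|{\rm Rm}|$ and $|\nabla{\rm Rm}|$, and on a lower bound for the injectivity radius.

\begin{lemma}\label{lem:cpt}
Let $(g_n,A_n,B_n)$ be valid data converging to a datum $(g,A,B)$. Suppose that $\|u_n\|_{L^q(g_n)}=1$ and $\D_n(u_n)\to0$. Along a subsequence, either $u_n$ converges in $W^{1,2}$ to $\pm v$, where $v$ is a normalized extremal of the limit datum, or else $q=p$, $A=\Sd^2$ and $\|u_n\|_2\to0$.
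\end{lemma}
\begin{proof}
The sequence is bounded in $W^{1,2}$, so we may compute norms with $g$. Pass to a subsequence with $u_n\rightharpoonup u$, $\|u_n-u\|_q\to t$ and $\|\nabla(u_n-u)\|_2^2\to\beta$. By the Brezis--Lieb lemma and Rellich's theorem,
\[
1=\|u\|_q^q+t^q,\qquad 1=E(u)+A\beta\ge\|u\|_q^2+A\beta .
\]
If $t=0$, then $\beta=0$ and the first alternative holds. If $t>0$, then $q=p$, and $\D_B(u_n-u)\ge0$ gives $t^2\le\Sd^2\beta$. Hence $\|u\|_q^2+A\Sd^{-2}t^2\le\|u\|_q^q+t^q=1$. Since $q>2$ and $A\ge\Sd^2$, this forces $u=0$ and $A=\Sd^2$.
\end{proof}

We also record the effect of a conformal change when $q=p$. Let $h>0$ and $W$ be smooth, with $-\Sd^2\Delta h+(B+W)h=\tilde Bh^{p-1}$, and let $\tilde g:=h^{p-2}g$. Denote by $\D$ and $\tilde\D$ the deficits of $(g,\Sd^2,B)$ and $(\tilde g,\Sd^2,\tilde B)$. Integration by parts and the transformation law for scalar curvature give
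\begin{equation}\label{eq:conf}
\tilde\D(u)=\D(hu)+\int W(hu)^2\,\rd{\rm Vol}_g,\qquad
\tilde B-c_d\Sd^2R_{\tilde g}=h^{2-p}\big(B+W-c_d\Sd^2R_g\big).
\end{equation}

\subsection{First and second-order variations}
The functional $\D$ is $C^2$ away from $0$, with
\begin{equation}\label{eq:hess}
\tfrac12\D''(u)[\varphi,\varphi]=E(\varphi)-(q-1)\|u\|_q^{2-q}\!\int|u|^{q-2}\varphi^2+(q-2)\|u\|_q^{2-2q}\Big(\int|u|^{q-2}u\varphi\Big)^2 .
\end{equation}
By H\"older's inequality, $\D''$ is bounded in operator norm and depends continuously on $u$ and on the datum. It is uniformly continuous in $u$ on $\{\frac12\le\|u\|_q\le2\}$, locally uniformly in the datum. If the datum is valid, boundedness of $\D''$ and $\D\ge0$ give $\|\D'(v)\|^2\le C\D(v)$. Therefore
\begin{equation}\label{eq:upper}
\D(u)\le C\big(\D(v)+\|u-v\|^2\big)\qquad\text{for all }u,v\in W^{1,2}(M).
\end{equation}

At a normalized extremal $v$, the form $\D''(v)$ is nonnegative and is a compact perturbation of $2E$. Its kernel is $\R v\oplus K_v$, where
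\[
K_v:=\{\varphi:-A\Delta\varphi=f'(v)\varphi\}.
\]
(Testing this equation with $v$ shows that $\int v^{q-1}\varphi=0$ for $\varphi\in K_v$.) Hence $\D''(v)$ is coercive on the $E$-orthogonal complement of its kernel. We call $v$ \emph{nondegenerate} if $K_v=\{0\}$.

\begin{lemma}\label{lem:persist}
Let $v$ be a nondegenerate normalized extremal of a valid datum. There is a $W^{1,2}$-neighborhood of $v$ in which, for every nearby datum, $\mathcal Q:=E/\|\cdot\|_q^2$ has at most one critical point of unit $L^q$ norm. If this point is an extremal, it is nondegenerate.
\end{lemma}
\begin{proof}
Let $Y$ be the $E$-orthogonal complement of $v$. At a normalized extremal one has $\mathcal Q''=\D''$, so $\mathcal Q''(v)$ is coercive on $Y$. By continuity, $\mathcal Q''(u)$ is coercive on $Y$ for all $u$ near $v$ and all nearby data. Thus $\mathcal Q$ is strictly convex on $v+Y$ near $v$. Uniqueness follows, because $\mathcal Q$ is $0$-homogeneous and every ray passing close to $v$ meets $v+Y$ close to $v$. Coercivity on the hyperplane $Y$ also shows that the Hessian has a kernel of dimension at most one.
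\end{proof}

Constant functions are critical points of $\mathcal Q$ for every datum.

\subsection{Lyapunov--Schmidt reduction near bubbles}
Here the datum is $(g,\Sd^2,B)$ with $B=\Bopt(g)$, and $U=U_{x,\lambda}$. We fix $g_0$. All estimates are uniform in $x\in M$ and in $g$ in a small neighborhood $\Nb$ of $g_0$. On $\Nb$, both $B$ and $\rho$ stay between positive constants. We shall use the elementary facts
\[
-\Sd^2\Delta\Theta_\lambda=\Theta_\lambda^{p-1},\qquad r|\Theta_\lambda'|\le C\Theta_\lambda,\qquad r^2\Theta_\lambda^{p-2}\le C,\qquad\int_{\{r\le2\rho\}}r^2\Theta_\lambda^2\asymp\omega(\lambda),
\]
and Hardy's inequality $\int_Mw^2/r^2\le C\|w\|^2$. For $d\ge4$ we also have $\|U\|_2^2\asymp\ell(\lambda)$ and $\omega=o(\ell)$ as $\lambda\to0$.

\begin{lemma}\label{lem:exp}
For small $\lambda$,
\[
\|\D'(U)\|^2\le C\omega(\lambda),\qquad \D(U)=\big(B-c_d\Sd^2R_g(x)\big)\|U\|_2^2+O(\omega(\lambda)).
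\]
\end{lemma}
\begin{proof}
In normal coordinates at $x$, the Laplacian of a radial function differs from the Euclidean one by $O(r)\partial_r$. Hence $|-\Sd^2\Delta U+BU-U^{p-1}|\le C\Theta_\lambda$ on the support of $U$. By Hardy's inequality, this function has norm $O(\omega^{1/2})$ in the dual of $W^{1,2}$. Moreover $\|U\|_p=1+O(\lambda^2)$ and $\lambda^4\le C\omega$. The first claim follows.

The mean of $\sqrt{\det g}$ on the coordinate sphere of radius $r$ is $1-\frac{R_g(x)}{6d}r^2+O(r^4)$. Consider the Euclidean integrals over $\{r\le\rho\}$
\[
I_1:=\Sd^2\!\int r^2|\nabla\Theta_\lambda|^2,\qquad I_2:=\int r^2\Theta_\lambda^p,\qquad I_3:=\Sd^2\!\int\Theta_\lambda^2 .
\]
The cutoff contributes $O(\lambda^{d-2})$, the $O(r^4)$ term contributes $O(\omega)$, and $I_2=O(\lambda^2)$. Thus
\[
\D(U)=B\|U\|_2^2-\frac{R_g(x)}{6d}\Big(I_1-\frac2pI_2\Big)+O(\omega).
\]
Test the equation of $\Theta_\lambda$ with $r^2\Theta_\lambda$ and with $r^3\Theta_\lambda'$. Up to boundary terms of size $O(\lambda^{d-2})$, this gives $I_1-dI_3=I_2$ and $d(d-4)I_1=(d^2-4)I_2$. Solving these, $I_1-\frac2pI_2=6d\,c_dI_3+O(\omega)$. Finally, $I_3=\Sd^2\|U\|_2^2+O(\omega)$.
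\end{proof}

Let $T_{x,\lambda}$ be the span of $U$, $\partial_\lambda U$ and the derivatives of $U$ with respect to $x$. In normal coordinates $y$ at $x$, the latter are the functions $-\partial_{y_i}U$. For small $\lambda$ this space has dimension $d+2$ and depends smoothly on $(x,\lambda)$. Orthogonality to it is meant with respect to $E$.

We use two results of \cite{BE91}. First, the Euclidean Sobolev deficit controls the squared $\dot W^{1,2}$-distance from the functions $a\Theta_\lambda(\cdot-z)$. Second, if $W$ is $\dot W^{1,2}(\R^d)$-orthogonal to $\Theta$, $\partial_\lambda\Theta_\lambda|_{\lambda=1}$ and all $\partial_i\Theta$, then
\begin{equation}\label{eq:gap}
(p-1)\int\Theta^{p-2}W^2\le\frac d{d+4}\,\Sd^2\int|\nabla W|^2 .
\end{equation}

\begin{proposition}\label{prop:bubble}
After shrinking $\Nb$, there are $\sigma,\lambda_1,c,C>0$ such that the following holds for $g\in\Nb$ and $\lambda\le\lambda_1$, with $\mathbb B_{x,\lambda}:=\{w\perp T_{x,\lambda}:\|w\|\le\sigma\}$.
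\begin{itemize}
\item[{\rm i)}] $\D(U+w)\ge\D(U)+c\|w\|^2-C\omega(\lambda)$ for $w\in\mathbb B_{x,\lambda}$.
\item[{\rm ii)}] $\D(U+\cdot)$ has a unique minimizer $\phi_{x,\lambda}$ on $\mathbb B_{x,\lambda}$. It is $C^1$ in $(x,\lambda)$, it satisfies $\|\phi_{x,\lambda}\|^2\le C\omega(\lambda)$, and $\D(U+w)\ge c\|w-\phi_{x,\lambda}\|^2$ for $w\in\mathbb B_{x,\lambda}$.
\item[{\rm iii)}] Given $\lambda_0\in(0,\lambda_1]$, one can shrink $\Nb$ further and find $\eta>0$ such that every $u$ with $\|u\|_p=1$, $\|u\|_2\le\eta$ and $\D(u)\le\eta$ can be written as
\[
u=a(U_{x,\lambda}+w),\qquad\tfrac12\le|a|\le2,\quad\lambda\le\lambda_0,\quad w\in\mathbb B_{x,\lambda}.
\]
\end{itemize}
\end{proposition}
\begin{proof}
We first show that $\D''(U)$ is uniformly coercive on $T_{x,\lambda}^\perp$. Take $g_n\to g_0$, $\lambda_n\to0$, points $x_n$, and $w_n\perp T_{x_n,\lambda_n}$ with $E(w_n)=1$. Write $U_n:=U_{x_n,\lambda_n}$. Along a subsequence, $\lambda_n^{(d-2)/2}w_n(\exp_{x_n}(\lambda_ny))$ converges weakly on compact sets to some $W\in\dot W^{1,2}(\R^d)$ with $\Sd^2\|\nabla W\|_2^2\le1$.

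The functions $U_n$, $\lambda_n\partial_\lambda U_n$ and $\lambda_n\partial_{x_i}U_n$ tend to $0$ in $L^2(M)$. After rescaling, their gradients converge in $L^2$ to those of $\Theta$, $\partial_\lambda\Theta_\lambda|_{\lambda=1}$ and $-\partial_i\Theta$. Hence $W$ satisfies the orthogonality conditions in \eqref{eq:gap}. Moreover, $\int U_n^{p-2}w_n^2\to\int\Theta^{p-2}W^2$, by Rellich's theorem on large balls and H\"older's inequality outside them. Now \eqref{eq:hess} gives $\liminf\frac12\D''(U_n)[w_n,w_n]\ge\frac4{d+4}$, which proves the coercivity.

By uniform continuity of $\D''$, there is $\sigma>0$ such that $\D(U+\cdot)$ is uniformly convex on $\mathbb B_{x,\lambda}$. With Lemma \ref{lem:exp}, we get
\[
\D(U+w)\ge\D(U)-C\omega^{1/2}\|w\|+c\|w\|^2 .
\]
This proves i) and the bound on the minimizer $\phi$, which exists and is unique by uniform convexity. For small $\lambda_1$ the minimizer is interior, so it is $C^1$ by the implicit function theorem. Uniform convexity also gives $\D(U+w)\ge\D(U+\phi)+c\|w-\phi\|^2$. Since $\D(U+\phi)\ge0$, we obtain ii).

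For iii), take $g_n\to g_0$ and $u_n$ with $\|u_n\|_p=1$, $\|u_n\|_2\to0$ and $\D_n(u_n)\to0$. It suffices to find the decomposition along a subsequence. The measures $|u_n|^p\rd{\rm Vol}$ and $\Sd^2|\nabla u_n|^2\rd{\rm Vol}$ subconverge to probability measures $\nu$ and $\nu'$. By Lions' lemma \cite{Lio85}, $\nu=\sum_j\nu_j\delta_{z_j}$ and $\nu'\ge\sum_j\nu_j^{2/p}\delta_{z_j}$. Hence both equal a single Dirac mass $\delta_z$.

Cut off near $z$ and read in $g_0$-normal coordinates, $u_n$ is an optimizing sequence for the Euclidean inequality. Up to sign, it is therefore $o(1)$-close in $\dot W^{1,2}$ to some $\Theta_{\lambda_n}(\cdot-y_n)$. Concentration forces $\lambda_n\to0$ and $y_n\to0$. If $x_n$ is the point with coordinates $y_n$, we conclude that $\|u_n-U_{x_n,\lambda_n}\|\to0$.

Now minimize $E(u_n-aU_{x,\lambda})$ over the compact set
\[
a\in[\tfrac12,2],\qquad\dist(x,x_n)\le\lambda_n,\qquad\lambda/\lambda_n\in[\tfrac12,2].
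\]
The minimum tends to $0$. Rescaling at $x_n$ shows that the minimizers satisfy $a\to1$, $\dist(x,x_n)/\lambda_n\to0$ and $\lambda/\lambda_n\to1$. They are thus interior for large $n$. Consequently $w:=u_n/a-U_{x,\lambda}$ is orthogonal to $T_{x,\lambda}$, and $\|w\|\to0$.
\end{proof}

For $d\ge4$, part i), Lemma \ref{lem:exp} and \eqref{eq:scal} combine to give
\begin{equation}\label{eq:star}
\D(U_{x,\lambda}+w)\ge c\big(\|w\|^2+\ee(x,\lambda)\big)-C\omega(\lambda),\qquad w\in\mathbb B_{x,\lambda}.
\end{equation}

\section{Quantitative stability}

\subsection{Local quantitative stability}\label{sec:local}
The next proposition is essentially the local estimate of \cite{NP25}. We include a proof that allows $u$ to change sign.

\begin{proposition}\label{prop:local}
Let $v$ be a normalized extremal of a valid datum. There are $c>0$ and $\gamma\ge0$ such that $\D(u)\ge c\,\sd(u,\M)^{2+\gamma}$ for $u$ in a $W^{1,2}$-neighborhood of $v$. If $v$ is nondegenerate, one can take $\gamma=0$.
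\end{proposition}
\begin{proof}
Let $Z:=\ker\D''(v)$, a finite-dimensional space of smooth functions, and let $Y$ be its $E$-orthogonal complement. The $E$-gradient of $\D/2$ at a positive function $u$ is
\[
u-\|u\|_q^{2-q}(-A\Delta+B)^{-1}u^{q-1}.
\]
This map is real analytic near $v$ in $C^{2,\alpha}$. Its derivative at $v$ is a compact perturbation of the identity with kernel $Z$. The implicit function theorem gives an analytic map $z\mapsto y(z)\in Y\cap C^{2,\alpha}$, defined near $0\in Z$, such that $y(0)=0$ and $\D'(v+z+y(z))$ vanishes on $Y$.

The function $F(z):=\D(v+z+y(z))$ is analytic and nonnegative, and $F(0)=0$. Since $\D''$ is coercive on $Y$ throughout a $W^{1,2}$-neighborhood of $v$, for small $z\in Z$ and $y\in Y$ we have
\[
\D(v+z+y)\ge F(z)+c\|y-y(z)\|^2 .
\]
The \L ojasiewicz inequality \cite{Loj65} gives $F(z)\ge c\dist(z,F^{-1}(0))^{2+\gamma}$ near $0$. Each zero $\bar z$ of $F$ yields an element $v+\bar z+y(\bar z)$ of $\M$, and $y(\cdot)$ is Lipschitz. The estimate follows. If $v$ is nondegenerate, then $Z=\R v$, $y\equiv0$ and $F\equiv0$, so $\gamma=0$ works.
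\end{proof}

\begin{corollary}\label{cor:away}
Given a valid datum and $\eta>0$, there are $c>0$ and $\gamma\ge0$ such that
\[
\D(u)\ge c\,\|u\|^2\sd(u,\M)^{2+\gamma}\qquad\text{whenever }\|u\|_q=1\text{ and }\max\{\|u\|_2,\D(u)\}\ge\eta.
\]
If all normalized extremals with $\|v\|_2\ge\eta$ are nondegenerate, one can take $\gamma=0$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:cpt}, these extremals and their negatives form a compact set, possibly empty. Cover it by finitely many bounded neighborhoods given by Proposition \ref{prop:local}, and take the largest $\gamma$. By Lemma \ref{lem:cpt} again, all the remaining $u$ in the statement satisfy $\D(u)\ge\eta'$ for some $\eta'>0$. For them, $\D(u)=E(u)-1\ge\frac{\eta'}{1+\eta'}E(u)\ge c\|u\|^2$, while $\sd(u,\M)\le1$.
\end{proof}

\subsection{Proof of the first part of Theorem \ref{thm:B} and of Theorem \ref{thm:C} i)}\label{sec:all}
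By homogeneity, assume $\|u\|_p=1$. Apply Proposition \ref{prop:bubble} with $g_0=g$ and $\lambda_0=\lambda_1$, obtaining $\eta$. If $\max\{\|u\|_2,\D_B(u)\}\ge\eta$, use Corollary \ref{cor:away}. Otherwise $u=a(U+w)$, the norm $\|u\|$ is bounded, and
\[
\D_B(u)\ge c\,a^2\|w-\phi_{x,\lambda}\|^2\ge c\,\|u\|^2\sd(u,\Sigma)^2 .
\]
This proves the estimate in Theorem \ref{thm:B}.

Now let $d\ge4$ and $g_0\in\mathcal S$. By lower semicontinuity of $\Bopt$, we have $\ee(x,\lambda)\ge c\,\ell(\lambda)$ uniformly for $g$ near $g_0$. Since $\omega=o(\ell)$, the error in \eqref{eq:star} can be absorbed. For $\lambda_0$ small we get
\begin{equation}\label{eq:good}
\D_B(U_{x,\lambda}+w)\ge c\big(\|w\|^2+\ee(x,\lambda)\big),\qquad\lambda\le\lambda_0,\quad w\in\mathbb B_{x,\lambda}.
\end{equation}
With this $\lambda_0$, the same dichotomy proves Theorem \ref{thm:C} i). \qed

\smallskip
We note two consequences for later use. First, the right-hand side of \eqref{eq:good} is positive. Hence each $g_0\in\mathcal S$ has a neighborhood $\Nb$ and an $\eta>0$ such that
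\begin{equation}\label{eq:noconc}
\|v\|_2\ge\eta\quad\text{for every }g\in\Nb\text{ and every normalized extremal $v$ of }\D_B .
\end{equation}
Second, for $g\in\mathcal S$ the bounds $\|U\|_2^2\le C\ee$ and $\|U\|\ge c$ give $\sd_\infty(u)\ge c\|u\|_2/\|u\|$. If we had $\M_B=\{0\}$, Theorem \ref{thm:C} i) would give $\D_B(u)\ge c\|u\|_2^2$, contradicting the minimality of $\Bopt$. So $\M_B\ne\{0\}$ for $g\in\mathcal S$, as first shown in \cite{DD01}.

\section{Generic stability}
We perturb a metric $g$ to $g(e^{-H}\cdot,\cdot)$, where $H$ is a smooth field of trace-free $g$-symmetric endomorphisms. This preserves the volume form, and hence all $L^s$ norms. The Dirichlet energy becomes $\int\langle e^H\nabla u,\nabla u\rangle$. The symmetric product $\xi\odot\zeta$ of two covectors has rank at most $2<d$. Therefore
\begin{equation}\label{eq:rank}
\xi\odot\zeta\in\R g\quad\Longrightarrow\quad\xi=0\ \text{ or }\ \zeta=0 .
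\end{equation}

\subsection{Constant extremal functions}
Let $\G_0$ be the set of metrics whose first nonzero Laplace eigenvalue $\mu$ is simple, with an eigenfunction $\psi$ satisfying $\int\psi^3\ne0$.

\begin{lemma}\label{lem:const}
The set $\G_0$ is open and dense. If $(g,A,B)$ is valid and $g\in\G_0$, then a constant normalized extremal is nondegenerate.
\end{lemma}
\begin{proof}
Openness follows from the continuous dependence of simple eigenpairs on the metric. Metrics with simple spectrum are dense \cite{Uhl76,BU83}. For density it thus suffices to perturb a metric for which $\mu$ is simple and $\int\psi^3=0$.

For such a metric there is a smooth $\zeta$ with $(-\Delta-\mu)\zeta=\psi^2$ and $\int\zeta\psi=0$. Let $(\mu_s,\psi_s)$ be the smooth branch of eigenpairs of $g(e^{-sH}\cdot,\cdot)$ through $(\mu,\psi)$. Differentiating $\int\langle e^{sH}\nabla\psi_s,\nabla\zeta\rangle=\mu_s\int\psi_s\zeta$ at $s=0$, we find
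\[
\frac13\frac{\rd}{\rd s}\Big|_{s=0}\int\psi_s^3=\int\dot\psi\,(-\Delta-\mu)\zeta=-\int\langle H\nabla\psi,\nabla\zeta\rangle .
\]
Suppose this vanishes for every $H$. Then $\rd\psi\odot\rd\zeta\in\R g$ at every point. By \eqref{eq:rank}, $\zeta$ is locally constant on the nonempty open set $\{\rd\psi\ne0\}$. Then $\psi^2=-\mu\zeta$ is locally constant there too, which is absurd. Hence, for a suitable $H$, the perturbed metrics lie in $\G_0$ for all small $s\ne0$.

If a constant $v$ is a normalized extremal, then $B=V_g^{2/q-1}$ and $f'(v)=(q-2)B$. A Taylor expansion gives
\[
\D(1+s\psi)=s^2\big(A\mu-(q-2)B\big)\int\psi^2-\frac{(q-1)(q-2)}3\,Bs^3\int\psi^3+O(s^4).
\]
Since $\D\ge0$ and $\int\psi^3\neq0$, we must have $A\mu>(q-2)B$. So $f'(v)/A\in(0,\mu)$ is not an eigenvalue, and $K_v=\{0\}$.
\end{proof}

\subsection{Perturbation of the metric}
We treat the deficits $\D=\D_A$ and $\D=\D_B$ together, as cases (A) and (B). Set
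\begin{align*}
&\text{(A)}\quad G(u):=\|u\|_q^2-V_g^{2/q-1}\|u\|_2^2,&&G_*(u):=0,&&m(g):=1/\Aopt_q(g);\\
&\text{(B)}\quad G(u):=\|u\|_2^2,&&G_*(u):=\Sd^{-2}\|u\|_p^2,&&m(g):=-\Bopt(g)/\Sd^2 .
\end{align*}
On $\{G>0\}$ define $J_g(u):=(\|\nabla u\|_2^2-G_*(u))/G(u)$. In both cases
\begin{equation}\label{eq:J}
m(g)=\inf J_g,\qquad\D(u)=A\,G(u)\big(J_g(u)-m(g)\big),
\end{equation}
where $A$ is the coefficient of the Dirichlet energy in $\D$. The functionals $G$ and $G_*$ depend on $g$ only through its volume form.

Let $\mathcal X_\eta(g)$ be the set of normalized extremals with $\|v\|_2\ge\eta$ and $G(v)>0$. The last condition excludes exactly the constants in case (A), and nothing in case (B). Let $\G_\eta$ be the set of $g\in\G_0$ for which $\mathcal X_\eta(g)$ is either empty or consists of a single nondegenerate extremal.

\begin{proposition}\label{prop:generic}
In both cases, $\G_\eta$ is open and dense in $\Met(M)$ for every $\eta>0$.
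\end{proposition}
\begin{proof}
\emph{Step 1: touching with a paraboloid.} Fix $g_0\in\G_0$. Choose smooth trace-free $g_0$-symmetric fields $H_j$, $j\ge1$, with $\|H_j\|_{C^j}\le2^{-j}$, whose span is uniformly dense among the continuous such fields. For $t$ in the closed unit ball of the Hilbert space $l^2$, put
\[
H_t:=\sum_jt_jH_j,\qquad g_t:=g_0(e^{-H_t}\cdot,\cdot),\qquad J(t,u):=J_{g_t}(u).
\]
Then $g_t\to g_0$ smoothly as $t\to0$. The Dirichlet energies of $g_t$ and $g_0$ agree up to a factor $3$. Consider the open cone
\[
\mathcal K:=\{u:G(u)>0,\ \|\nabla u\|_{L^2(g_0)}^2<L\,G(u)\}.
\]
For $L$ large, $\mathcal K$ is nonempty and contains $\mathcal X_\eta(g_t)$ for all $|t|\le1$. Indeed, for $v\in\mathcal X_\eta(g_t)$ the ratio $\|\nabla v\|^2_{L^2(g_0)}/G(v)$ is at most $9m(g_0)$ in case (A), and at most $3\Sd^{-2}\eta^{-2}$ in case (B).

The first and second $t$-derivatives of $J(t,u)$ are bounded by a constant $\Lambda$ independent of $u\in\mathcal K$. Likewise, $|J(t,u)-J(t',u)|\le C\|H_t-H_{t'}\|_{C^0}$ for $u\in\mathcal K$. Since $t\mapsto H_t$ is compact into $C^0$, the function
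\[
m_{\mathcal K}(t):=\inf_{u\in\mathcal K}J(t,u)\ge m(g_t)
\]
is $\Lambda$-Lipschitz and weakly continuous on the unit ball.

For $\kappa\ge2\Lambda$, let $\tau$ minimize $m_{\mathcal K}(t)+\kappa|t|^2$ on that ball. Comparison with $t=0$ gives $|\tau|\le\Lambda/\kappa\le\frac12$. Thus $g:=g_\tau$ belongs to $\G_0$ and is as close to $g_0$ as we wish when $\kappa$ is large. We will show that $g\in\G_\eta$.

Put $\Gamma(u):=\nabla_tJ(\tau,u)\in l^2$. For $u\in\mathcal K$ and $|s|\le\frac12$, minimality of $\tau$ and Taylor's formula give
\[
m_{\mathcal K}(\tau)\le J(\tau+s,u)+2\kappa\langle\tau,s\rangle+\kappa|s|^2\le J(\tau,u)+\langle\Gamma(u)+2\kappa\tau,s\rangle+(\Lambda+\kappa)|s|^2 .
\]
The choice $s=-(\Gamma(u)+2\kappa\tau)/(2(\Lambda+\kappa))$ is admissible, and yields
\[
J(\tau,u)-m_{\mathcal K}(\tau)\ge\frac{|\Gamma(u)+2\kappa\tau|^2}{4(\Lambda+\kappa)} .
\]
If $\mathcal X_\eta(g)$ contains no nonconstant function, then $g\in\G_\eta$ by Lemma \ref{lem:const}. So let $v\in\mathcal X_\eta(g)$ be nonconstant. Since $v\in\mathcal K$, we have $J(\tau,v)=m_{\mathcal K}(\tau)=m(g)$, and hence $\Gamma(v)=-2\kappa\tau$. By \eqref{eq:J},
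\begin{equation}\label{eq:key}
\D(u)\ge c\,G(u)\,|\Gamma(u)-\Gamma(v)|^2\qquad\text{for all }u\in\mathcal K .
\end{equation}

The components of $\Gamma$ are
\[
\Gamma_j(u)=\frac1{G(u)}\int b_j(\rd u,\rd u),\qquad b_j:=\partial_{t_j}(g_t^{-1})|_{t=\tau}.
\]
The exponential is a diffeomorphism from trace-free symmetric matrices onto positive definite matrices of determinant one. Hence the $b_j$ span a uniformly dense subspace of the continuous $g$-trace-free symmetric tensors. Consequently, a continuous symmetric $2$-tensor whose integral against every $b_j$ vanishes is pointwise a multiple of $g$.

\emph{Step 2: uniqueness.} Let $\tilde v\in\mathcal X_\eta(g)$. By \eqref{eq:key}, $\Gamma(\tilde v)=\Gamma(v)$. With $k:=(G(\tilde v)/G(v))^{1/2}$, we obtain
\[
(\rd\tilde v+k\,\rd v)\odot(\rd\tilde v-k\,\rd v)=\rd\tilde v\otimes\rd\tilde v-k^2\rd v\otimes\rd v\in\R g .
\]
By \eqref{eq:rank}, $\rd\tilde v=\pm k\,\rd v$ at each point. Near a point where $\rd v\ne0$, the sign is constant, so $\tilde v=\alpha v+\beta$ with constants $\alpha=\pm k$ and $\beta$. Both functions solve \eqref{eq:EL}, so $f(\alpha s+\beta)=\alpha f(s)$ for $s$ in an interval. Differentiating, $f'(\alpha s+\beta)=f'(s)$. As $f'$ is injective on $(0,\infty)$, it follows that $\alpha=1$ and $\beta=0$.

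Thus $\tilde v=v$ on the nonempty open set $\{\rd v\ne0\}$. Off this set, both differentials vanish. Hence $\rd(\tilde v-v)\equiv0$, and $\tilde v=v$ on $M$.

\emph{Step 3: nondegeneracy.} Let $\varphi\in K_v$. Then $v+s\varphi\in\mathcal K$ for small $s$, and $\D(v+s\varphi)=o(s^2)$. By \eqref{eq:key}, each $\Gamma_j(v+s\varphi)$ has zero derivative at $s=0$. With $\alpha:=G'(v)[\varphi]/(2G(v))$, this means that
\[
\rd v\odot\rd(\varphi-\alpha v)\in\R g\qquad\text{at every point}.
\]
By \eqref{eq:rank}, $\varphi=\alpha v+\beta$ on a ball where $\rd v\ne0$. The equations for $v$ and $\varphi$ give $\alpha f(s)=f'(s)(\alpha s+\beta)$ for $s$ in an interval. Differentiating, $f''(s)(\alpha s+\beta)=0$, so $\alpha=\beta=0$. Thus $\varphi$ solves a linear second-order elliptic equation with smooth coefficients and vanishes on a ball. By unique continuation \cite{Aro57}, $\varphi\equiv0$.

We have shown that $g\in\G_\eta$. Since $\G_0$ is dense, so is $\G_\eta$.

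\emph{Step 4: openness.} Let $g_n\to g\in\G_\eta$, so that $g_n\in\G_0$ for large $n$, and let $v_n\in\mathcal X_\eta(g_n)$. The optimal constants are locally bounded and lower semicontinuous. Along a subsequence, the optimal data of $g_n$ therefore converge to a valid datum $(g,A,B)$. By Lemma \ref{lem:cpt}, we may assume that $v_n\to v$, a normalized extremal of this datum with $\|v\|_2\ge\eta$.

In case (A), $v$ is not constant. Otherwise it would be nondegenerate by Lemma \ref{lem:const}, and Lemma \ref{lem:persist} would force $v_n$ to be constant for large $n$. So in both cases the presence of $v$ prevents the free constant from being lowered. Hence $(g,A,B)$ is the optimal datum of $g$, and $v$ is the unique element of $\mathcal X_\eta(g)$, which is nondegenerate.

This applies to every choice of the $v_n$, along every subsequence. By Lemma \ref{lem:persist}, $g_n\in\G_\eta$ for large $n$.
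\end{proof}

\subsection{Proof of Theorem \ref{thm:A}, Theorem \ref{thm:B} and Corollary \ref{cor}}
Let $g_0\in\mathcal O_q$. There are a neighborhood $\Nb\subset\mathcal O_q$ of $g_0$ and $\eta>0$ such that
\begin{equation}\label{eq:dich}
\max\{\|u\|_2,\D_A(u)\}\ge\eta\qquad\text{whenever }g\in\Nb\text{ and }\|u\|_q=1.
\end{equation}
Otherwise Lemma \ref{lem:cpt} would give $q=p$ and metrics $g_n\to g_0$ with $\Aopt_p(g_n)\to\Sd^2$, contradicting lower semicontinuity.

Let $g\in\Nb\cap\G_\eta$, in case (A). All normalized extremals are nondegenerate, and at most one is nonconstant. The lower bound in Theorem \ref{thm:A} follows from Corollary \ref{cor:away}, and the upper bound from \eqref{eq:upper}. If all extremals were constant, the lower bound would give $\D_A(u)\ge c\|\nabla u\|_2^2$, contradicting the minimality of $\Aopt_q$. The union of the sets $\Nb\cap\G_\eta$ over $g_0\in\mathcal O_q$ is open and dense in $\mathcal O_q$. This proves Theorem \ref{thm:A}.

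For Theorem \ref{thm:B}, let $g_0$ be arbitrary, and take $\Nb$ and $\eta$ from Proposition \ref{prop:bubble} with $\lambda_0=\lambda_1$. For $g\in\Nb\cap\G_\eta$, in case (B), Corollary \ref{cor:away} holds with $\gamma=0$. The argument of Section \ref{sec:all} then gives the estimate with $\gamma=0$. Again, take the union over $g_0$.

The first claim of Corollary \ref{cor} follows from \eqref{eq:dich} and Corollary \ref{cor:away} if $g\in\mathcal O_q$, and from Theorem \ref{thm:B} otherwise. For the second claim, take the union of the generic set of Theorem \ref{thm:A} with the part of the generic set of Theorem \ref{thm:B} lying outside $\overline{\mathcal O_q}$. \qed

\subsection{Proof of Theorem \ref{thm:C} ii)}
By Lemma \ref{lem:exp}, $\D_B(U_{x,\lambda})\le C\ee(x,\lambda)$ for small $\lambda$. By compactness, this extends to all $\lambda\le\frac12$. Apply \eqref{eq:upper} with $v\in\M_B$ and with $v=aU_{x,\lambda}$, noting that $|a|\le C(\|u\|+\|u-aU_{x,\lambda}\|)$ and that $\ee$ is bounded. This gives the upper bound, for every metric.

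For $g_0\in\mathcal S$, take $\Nb\subset\mathcal S$ and $\eta$ as in the proof of \eqref{eq:good} and \eqref{eq:noconc}. Each $g\in\Nb\cap\G_\eta$ has exactly one normalized extremal, and it is nondegenerate. Thus Theorem \ref{thm:C} i) holds with $\gamma=0$ on an open and dense subset of $\mathcal S$.

It remains to treat the open set $\mathcal U:=\Met(M)\setminus\overline{\mathcal S}$, on which $B:=\Bopt(g)=c_d\Sd^2\max R_g$.

\begin{lemma}\label{lem:border}
For $g$ in an open and dense subset of $\mathcal U$, there are $x_0\in M$ and $c>0$ such that $\D_B(u)\ge c\int\dist(\cdot,x_0)^2u^2$ for all $u$.
\end{lemma}
\begin{proof}
Call $g\in\mathcal U$ \emph{nonresonant} if $(p-2)B/\Sd^2=\max R_g/(d-1)$ is not an eigenvalue of $-\Delta_g$. This condition is open. To see that it is dense, let $x_0$ be a maximum point of $R_g$. Choose a smooth $\psi$ with $|\psi|\le1$, $\psi(x_0)=0$ and $-\Delta\psi(x_0)=N$. For the metric $(1+s\psi)^{p-2}g$ with small $s>0$, the scalar curvature at $x_0$ increases by $sN/c_d$. Each eigenvalue increases by a factor of at most $1+Cs$, with $C=C(d)$. If $N$ is large and then $s$ is small, $\max R/(d-1)$ lies above the eigenvalues that did not exceed it at $s=0$, and below all the others.

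Let $g$ be nonresonant, put $\mathcal V:=B-c_d\Sd^2R_g\ge0$, and let $W_0$ be smooth. For small $\epsilon>0$, the implicit function theorem and elliptic regularity give a solution $h$ of
\[
-\Sd^2\Delta h+(B+\epsilon W_0)h=Bh^{p-1},
\]
with $h\to1$ smoothly as $\epsilon\to0$. Then $\tilde g:=h^{p-2}g$ lies in $\mathcal U$, and \eqref{eq:conf} gives
\[
B-c_d\Sd^2R_{\tilde g}=h^{2-p}(\mathcal V+\epsilon W_0).
\]
We use this construction twice.

First take $W_0\ge0$ vanishing only at a maximum point $x_0$ of $R_g$, with positive definite Hessian there. Then $R_{\tilde g}$ has a unique maximum point, which is nondegenerate. So the nonresonant metrics whose scalar curvature has this property form an open and dense subset of $\mathcal U$.

Now let $g$ be in this subset, so that $\mathcal V\ge c\dist(\cdot,x_0)^2$, and take $W_0=-\mathcal V$. Then $B=c_d\Sd^2\max R_{\tilde g}$, which equals $\Bopt(\tilde g)$ because $\tilde g\in\mathcal U$. Hence $\tilde\D\ge0$, and the first identity in \eqref{eq:conf} gives $\D_B(u)\ge\epsilon\int\mathcal Vu^2$.
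\end{proof}

Fix $g$ as in the lemma. Clearly $\M_B=\{0\}$. We claim that, for $\lambda_0$ small,
\begin{equation}\label{eq:omega}
\D_B(U_{x,\lambda}+w)\ge c\,\omega(\lambda),\qquad\lambda\le\lambda_0,\quad w\in\mathbb B_{x,\lambda}.
\end{equation}
By \eqref{eq:star}, we may assume that $\|w\|^2\le K\omega(\lambda)$ for a fixed $K$.

Let $\delta>0$ be small. There is a half-ball $\Omega\subset\{r\le\delta\}$, in normal coordinates at $x$, on which $\dist(\cdot,x_0)\ge r/2$. Indeed, any half-ball works if $\dist(x,x_0)\ge2\delta$, and otherwise we take the one facing away from $x_0$. Since $d\ge4$, we have $\int_\Omega r^2U^2\ge c_1\delta^2\omega(\lambda)$ for $\lambda\le\lambda(\delta)$, with $c_1$ independent of $\delta$. Hardy's inequality gives $\int_\Omega r^2w^2\le C\delta^4\|w\|^2$. By Lemma \ref{lem:border},
\[
\D_B(U+w)\ge c\int_\Omega r^2\big(\tfrac12U^2-w^2\big)\ge c\big(\tfrac12c_1\delta^2-CK\delta^4\big)\omega(\lambda).
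\]
Choosing $\delta$ small proves \eqref{eq:omega}.

Adding a multiple of \eqref{eq:omega} to \eqref{eq:star} gives \eqref{eq:good}. The lower bound then follows as in Section \ref{sec:all}, with $\gamma=0$ because there are no normalized extremals. Since $\mathcal S\cup\mathcal U$ is open and dense, the proof is complete. \qed

\subsection{Proof of Proposition \ref{prop:open}}
Every closed manifold of dimension at least three has a metric of negative scalar curvature \cite{Aub70}. Such metrics form an open subset of $\mathcal S$. By the previous subsection, one of them, say $g$, has exactly one normalized extremal $v$ for $\D_B$, and $v$ is nondegenerate.

Apply \eqref{eq:conf} with $h=v$, $W=0$ and $\tilde B=1$. The metric $\tilde g=v^{p-2}g$ satisfies $\Bopt(\tilde g)=1$ and belongs to $\mathcal S$. Its only normalized extremal is the constant $1$, which is nondegenerate.

Let $g_n\to\tilde g$. For large $n$ we have $g_n\in\mathcal S$, so $g_n$ has normalized extremals. Let $v_n$ be any of them. By \eqref{eq:noconc} and Lemma \ref{lem:cpt}, arguing as in Step 4 above, $v_n\to1$. By Lemma \ref{lem:persist}, $v_n$ is constant for large $n$.

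Hence $\M_B=\R1$ for every metric $g'$ near $\tilde g$. For these metrics $\Bopt(g')=V_{g'}^{-2/d}$, so $\Aopt_{2^*}(g')=\Sd^2$ and $\D_A=\D_B$. As $\lambda\to0$, we have $\D_A(U_{x,\lambda})\to0$, while $\|U_{x,\lambda}\|_p\to1$ and $\sd(U_{x,\lambda},\R1)\to1$. Thus \eqref{eq:NP} fails for every $\gamma$. \qed

\end{document}
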